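\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem*{corollarynonum}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\title{Fixed ideals and traces of finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

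\begin{document}

\begin{abstract}
We answer a question of Polstra and Schwede about the ideals that arise as traces of finite ring extensions. Let $R$ be an $F$-finite quasi-Gorenstein local domain of characteristic $p$, let $\Phi$ generate $\Hom_R(F_*R,R)$, and let $I$ be a nonzero ideal with $\Phi(F_*I)=I$. We prove that $I$ is the image of $\Hom_R(S,R)\to R$ for some finite extension $R\subseteq S$ if and only if $R:I=I:I$. This condition always holds when $R$ is normal, and $S$ can then be taken to be a domain. It fails for some plane curve singularities in every characteristic. We also prove that an ideal of height at least three is such an image if and only if $\Phi(F_*I)\subseteq I$, and that this is false in height two. These results are special cases of a theorem about submodules of the canonical module, which needs no Gorenstein hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

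Let $R$ be an $F$-finite local domain of characteristic $p>0$, and suppose for now that $R$ is quasi-Gorenstein. Then $\Hom_R(F_*R,R)$ is generated over $F_*R$ by a single map $\Phi$. An ideal $I$ is called \emph{compatible} if $\Phi(F_*I)\subseteq I$, and \emph{fixed} if $\Phi(F_*I)=I$. There may be infinitely many compatible ideals, but only finitely many of them are fixed \cite{BB}. The smallest nonzero fixed ideal is the test ideal, which is the counterpart of the multiplier ideal. When $R$ is $F$-pure, the fixed ideals play the role of the ideals of unions of log-canonical centers.

Finite extensions give a second way to measure singularities. The \emph{trace ideal} of a finite ring extension $R\subseteq S$ is
\[\tau_{S/R}=\{\psi(1)\mid \psi\in\Hom_R(S,R)\}.\]
It cuts out the locus where $R\to S$ does not split, and it is always compatible. A theorem of Blickle, Schwede and Tucker \cite{BST} says that the test ideal is of this form. Polstra and Schwede \cite{PS} proved that so is every nonzero compatible ideal of an $F$-pure Gorenstein domain. In Section 4 of \cite{PS} they ask what happens without $F$-purity: is every fixed ideal of an $F$-finite quasi-Gorenstein local ring the trace ideal of a finite extension?

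By local duality, the problem is to find a finite extension that kills a prescribed submodule of the top local cohomology of $R$, and nothing else. Methods for killing classes are well known, so the difficulty lies in the last three words. For the test ideal this difficulty is absent, since one wants to kill as much as possible. In the $F$-pure case all the ideals involved are radical, and it is enough to control their supports. In general, however, many fixed ideals have the same support.

We will work with the canonical module $\omega$ and the trace of Frobenius $T:F_*\omega\to\omega$, in place of $R$ and $\Phi$. Compatible and fixed submodules of $\omega$ are defined as above, and we write $\Tr(S)$ for the image of evaluation at $1$, $\Hom_R(S,\omega)\to\omega$. Colons of modules are taken in the fraction field. Our main result is the following.

\begin{theoremnonum}[Theorem \ref{main}]
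Let $R$ be an $F$-finite domain as in Setup \ref{setup}, and let $M\subseteq\omega$ be a nonzero submodule.
\begin{enumerate}
\item Suppose that $M$ is fixed. Then $M=\Tr(S)$ for some finite extension $R\subseteq S$ if and only if $\omega:M=M:M$. In this case $S$ can be chosen reduced and torsion-free over $R$.
\item If $R$ is normal and $M$ is fixed, then $M=\Tr(S)$ for a finite extension domain $S$.
\item Suppose that $R$ satisfies $(S_2)$ and that $\omega/M$ is supported in codimension at least three. Then $M=\Tr(S)$ for some finite extension $R\subseteq S$ if and only if $M$ is compatible. In this case $S$ can be chosen to be a domain.
\end{enumerate}
\end{theoremnonum}

We treat the associated primes of $\omega/M$ in order of height. In height at least three we adjoin roots of additive polynomials, as in the equational lemma of Huneke and Lyubeznik. Instead of normalizing, we then pass to a very small subring in which the given classes still die. On this subring we can write down enough linear maps to $\omega$ to see that no other class dies. In height two this construction breaks down, and we compute the kernel of an Artin--Schreier cover by group cohomology instead. The computation is valid only up to Frobenius-nilpotent classes, and this is where we use that $M$ is fixed.

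For quasi-Gorenstein rings we obtain a complete answer to the question.

\begin{corollarynonum}
Let $I$ be a nonzero fixed ideal of an $F$-finite quasi-Gorenstein local domain $R$. Then $I$ is the trace ideal of a finite extension if and only if $R:I=I:I$. This always holds if $R$ is normal.
\end{corollarynonum}

The condition fails for a fixed ideal of an ordinary quadruple point of a plane curve (Example \ref{curve}). Thus the question has a negative answer as stated, and a positive answer for all normal rings. The positive answer extends to normal $\Q$-Gorenstein local rings of index prime to $p$ (Corollary \ref{qgor}). When the singular locus is small enough we can describe all traces, fixed or not.

\begin{corollarynonum}
If $R$ is normal and regular in codimension two, then the traces of finite extensions of $R$ are exactly the nonzero compatible submodules of $\omega$.
\end{corollarynonum}

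This is false for normal Gorenstein surface singularities (Example \ref{surface}). We point out that the rings $S$ we construct are usually not normal, and we do not claim that normal ones exist.

The study of these traces goes back to Smith's theorem \cite{Smith} that tight closure and plus closure agree for parameter ideals. The equational lemma is due to Hochster and Huneke \cite{HH} and, in its cohomological form, to Huneke and Lyubeznik \cite{HL}. Sannai and Singh \cite{SS} showed that its equations can be made separable. We use the equations of \cite{HL} and \cite{SS}; what we add is control of the kernel. The closest results to ours are those of \cite{BST} and \cite{PS} recalled above, whose proofs also apply the equational lemma at one prime after another. Trace ideals of modules are related to test ideals in \cite{PRG}.

All rings in this paper are commutative, Noetherian and of characteristic $p>0$.

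\section{Fixed submodules and the trace of a finite extension}

We begin with the objects that will be used throughout. Recall that an $F$-finite ring is excellent \cite{Kunz} and is a quotient of a regular ring \cite{Gabber}.

\begin{setup}\label{setup}
Let $R$ be an $F$-finite domain with fraction field $K$. Let $\omega$ be a canonical module of $R$, and fix an isomorphism of $F_*R$-modules $F_*\omega\cong\Hom_R(F_*R,\omega)$. Let $T:F_*\omega\to\omega$ be the map given by evaluation at $1$.
\end{setup}

Such an isomorphism exists, for instance, if $R$ is local or essentially of finite type over an $F$-finite field. The setup is preserved by localization. The module $\omega$ is torsion-free of rank one and satisfies $(S_2)$. We regard its submodules and their localizations as subsets of $\omega\otimes K$.

\begin{definition}
A submodule $M\subseteq\omega$ is \emph{compatible} if $T(F_*M)\subseteq M$, and \emph{fixed} if $T(F_*M)=M$.
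\end{definition}

\begin{definition}
For a finite ring extension $R\subseteq S$, put
\[\omega_S=\Hom_R(S,\omega),\qquad \Tr(S)=\{\psi(1)\mid\psi\in\omega_S\}.\]
We call $S$ a \emph{cover} of $R$ if it is reduced and torsion-free as an $R$-module.
\end{definition}

The formation of $\Tr(S)$ commutes with localization, and $\Tr(S')\subseteq\Tr(S)$ if $S\subseteq S'$. Traces satisfy two elementary constraints.

\begin{prop}\label{necessary}
Let $R\subseteq S$ be a finite extension and let $M=\Tr(S)$. Then $M$ is nonzero and compatible, and $\omega:M=M:M$.
\end{prop}
\begin{proof}
We have $M\otimes K\neq0$ because $K\to S\otimes K$ splits. Let $\psi\in\omega_S$. The map $s\mapsto T(F_*\psi(s^p))$ is $R$-linear and sends $1$ to $T(F_*\psi(1))$, so $M$ is compatible. Next, $\psi(s)=(s\psi)(1)$ shows that $\psi(S)\subseteq M$. If $a\in K$ and $aM\subseteq\omega$, it follows that $a\psi\in\omega_S$, and hence that $a\psi(1)\in M$.
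\end{proof}

We will use local duality in the following form. Suppose that $(R,\fm)$ is local of dimension $d$ and satisfies $(S_2)$. Then $\Hom_R(\omega,\omega)=R$ by \cite{Aoyama}, so $E=H^d_\fm(\omega)$ is an injective hull of the residue field. Write $H=H^d_\fm(R)$ and let $F$ be the Frobenius action on $H$. For any $R$-module $P$ we have $H^d_\fm(P)=P\otimes H$. For a submodule $M\subseteq\omega$ put
\[M^\perp=\{\eta\in H\mid m\eta=0\text{ in }E\text{ for all }m\in M\}.\]

\begin{lemma}\label{duality}
In this situation the following hold.
\begin{enumerate}
\item $M\subseteq M'$ if and only if $M^\perp\supseteq M'^\perp$, and then $M^\perp/M'^\perp$ is the Matlis dual of $M'/M$. Every submodule of $H$ of finite length has the form $M^\perp$.
\item $\Tr(S)^\perp$ is the kernel of $H\to H^d_\fm(S)$.
\item $T(F_*M)^\perp=F^{-1}(M^\perp)$. Thus $M$ is compatible if and only if $M^\perp$ is $F$-stable, and fixed if and only if $F^{-1}(M^\perp)=M^\perp$.
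\end{enumerate}
\end{lemma}
\begin{proof}
For a finite module $P$, local duality identifies $H^d_\fm(P)$ with $\Hom_R(\Hom_R(P,\omega),E)$, naturally in $P$. Taking $P=R$ gives (1). Applying this to the maps $R\to S$ and $R\to F_*R$ gives (2) and the standard fact that $T$ is Matlis dual to $F$, which is (3).
\end{proof}

If $R$ is semilocal, we apply the lemma at each maximal ideal. To pass from local to global constructions we need the next observation.

\begin{lemma}\label{spread}
Let $B$ be a cover of $R$, let $W\subseteq R\setminus\{0\}$ be a multiplicative set, and let $S'$ be a cover of $W^{-1}R$ containing $W^{-1}B$. Suppose that $\psi_1,\dots,\psi_s\in\omega_B$ extend to linear maps $S'\to W^{-1}\omega$. Then there is a cover $S$ of $R$ with $B\subseteq S\subseteq S'$ and $W^{-1}S=S'$, such that each $\psi_a$ extends to an element of $\omega_S$.
\end{lemma}
\begin{proof}
Let $\Psi_a$ be the given extensions. Multiplying generators of $S'$ by elements of $W$ to make them integral over $B$, we find a finite $B$-subalgebra $S''\subseteq S'$ with $W^{-1}S''=S'$. Choose $h\in W$ with $h\Psi_a(S'')\subseteq\omega$ for all $a$. Then $S=B+hS''$ is a ring, and $\Psi_a(S)\subseteq\omega$.
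\end{proof}

\section{The equational lemma and its kernel}

This section contains the two local constructions. If $g(Z)=\sum_k a_kZ^{p^k}$ is an additive polynomial and $\eta$ is a local cohomology class, we write $g(\eta)=\sum_k a_kF^k(\eta)$. The equational lemma \cite{HL} says that a class satisfying a monic equation of this kind dies in a finite extension. We show that, in dimension at least three, the extension can be chosen so that the evident obstructions to extending a linear map are the only ones.

\begin{theorem}\label{high}
Let $(R,\fm)$ be as in Setup \ref{setup} and local of dimension $d\geq3$, and let $B$ be a cover of $R$. Let $g\in R[Z]$ be a monic additive polynomial of degree $q=p^e>1$ whose linear coefficient is nonzero. Let $\eta_1,\dots,\eta_r\in H^d_\fm(R)$ and $\psi_1,\dots,\psi_s\in\omega_B$. Suppose that
\begin{enumerate}
\item $g(\eta_l)$ maps to zero in $H^d_\fm(B)$ for all $l$, and
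\item $\psi_a\cdot F^k(\eta_l)=0$ in $H^d_\fm(\omega_B)$ for all $a$, $l$ and $0\leq k<e$.
\end{enumerate}
Then there is a cover $S\supseteq B$ such that every $\eta_l$ maps to zero in $H^d_\fm(S)$ and every $\psi_a$ extends to an element of $\omega_S$. If $B$ is a domain, then $S$ can be chosen to be a domain.
\end{theorem}
\begin{proof}
Choose a system of parameters $x_1,\dots,x_d$, and put $x=x_1\cdots x_d$ and $y_i=x/x_i$. For a torsion-free module $P$ we have
\[H^d_\fm(P)=P_x\Big/\sum_iP_{y_i}.\]
Represent $\eta_l$ by $u_l\in R_x$. By (1) we can write
\[g(u_l)=\beta_{1l}+\dots+\beta_{dl},\qquad \beta_{il}\in B_{y_i}.\]
Define
\[A=B_x[z_{il}\mid 1\leq i<d,\ 1\leq l\leq r]\big/\big(g(z_{il})-\beta_{il}\big),\qquad z_{dl}=u_l-\sum_{i<d}z_{il}\in A.\]
Since $g$ is additive, we also have $g(z_{dl})=\beta_{dl}$. The algebra $A$ is free over $B_x$. It is reduced, because $g'$ is a nonzero constant and so $A\otimes K$ is \'etale over $B\otimes K$.

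\begin{claim}\label{field}
If $B$ is a domain, the parameters $x_i$ and the elements $\beta_{il}$ can be chosen so that $A$ is a domain.
\end{claim}

We postpone the proof of the claim, and construct $S$ as a subring of $A$.

\emph{Step 1:} We fix notation for monomials. For $j\in\{0,\dots,q-1\}^r$ write $z_i^j=\prod_l z_{il}^{j_l}$. The products $z_1^{j^{(1)}}\cdots z_{d-1}^{j^{(d-1)}}$ form a basis of $A$ over $B_x$. For each $1\leq i\leq d$, the subring
\[A_i=B_{y_i}[z_{i1},\dots,z_{ir}]\subseteq A\]
is spanned over $B_{y_i}$ by the elements $z_i^j$.

Call a nonzero $j$ \emph{additive} if it has only one nonzero entry and that entry is a power of $p$ (possibly $1$). Suppose that $j\neq0$ is not additive. Then there is a multi-index $c\leq j$, different from $0$ and $j$, such that $\binom jc=\prod_l\binom{j_l}{c_l}$ is nonzero modulo $p$. Indeed, if $j$ has two nonzero entries we keep one of them and replace all the others by zero, and otherwise we use Lucas' theorem. Fix such a $c$ and put
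\[\mu_j=z_1^c\,z_2^{j-c}.\]
Because $d\geq3$, this is one of our basis elements. The $\mu_j$ are distinct, and none of them is of the form $z_i^{j'}$ with $i<d$.

\emph{Step 2:} Let $\psi$ be one of the $\psi_a$. We construct a $B_x$-linear map $\Psi:A\to(\omega_B)_x$ with
\begin{equation}\label{poles}
\Psi(1)=\psi,\qquad \Psi(A_i)\subseteq(\omega_B)_{y_i}\quad\text{for }1\leq i\leq d.
\end{equation}
By (2), for $0\leq k<e$ we can write
\[u_l^{p^k}\psi=\sum_{i=1}^d\psi_{ikl},\qquad\psi_{ikl}\in(\omega_B)_{y_i}.\]
Set $\Psi(1)=\psi$ and $\Psi(z_{il}^{p^k})=\psi_{ikl}$ for $i<d$. Let $\Psi$ vanish on all other basis elements except the $\mu_j$. Whatever values we give to the $\mu_j$, condition (\ref{poles}) then holds for $i<d$, and
\[\Psi(z_{dl}^{p^k})=u_l^{p^k}\psi-\sum_{i<d}\psi_{ikl}=\psi_{dkl}\in(\omega_B)_{y_d}.\]
It remains to deal with $z_d^j$ for $j\neq0$ not additive. When we expand
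\[z_d^j=\prod_l\Big(u_l-\sum_{i<d}z_{il}\Big)^{j_l},\]
all exponents are smaller than $q$, so we obtain its expression in our basis. The coefficient of $\mu_j$ is the unit $\pm\binom jc$, and any other $\mu_{j'}$ that occurs has $j'\leq j$ and $j'\neq j$. We may therefore choose the values $\Psi(\mu_j)$, by induction on $\sum_lj_l$, so that $\Psi(z_d^j)=0$ for all these $j$. This gives (\ref{poles}) for $i=d$.

\emph{Step 3:} We now choose the subring. For $n$ large the elements $y_i^nz_{il}$ are integral over $B$. Hence $C_i=B[y_i^nz_{i1},\dots,y_i^nz_{ir}]$ is a finite $B$-subalgebra of $A_i$ with $(C_i)_{y_i}=A_i$. For $N\geq1$ put
\[S_N=B+\sum_{\emptyset\neq J\subseteq\{1,\dots,d\}}\ \prod_{i\in J}y_i^NC_i.\]
This is a subring of $A$ that is finite over $B$, so it is a cover of $R$. We have $z_{il}\in(S_N)_{y_i}$ and $u_l=\sum_iz_{il}$. Thus $\eta_l$ maps to zero in $H^d_\fm(S_N)$ for every $N$.

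For $N$ large we have $\Psi(S_N)\subseteq\omega_B$. For the terms with $J=\{i\}$ this follows from (\ref{poles}), since $C_i$ is a finite $B$-module. If $J$ has at least two elements, then $\prod_{i\in J}y_i^N$ is divisible by $x^N$, while $\Psi(\prod_{i\in J}C_i)$ is a finite submodule of $(\omega_B)_x$ that does not depend on $N$. Composing $\Psi$ with evaluation at $1$ now gives an $R$-linear map $S_N\to\omega$ that extends $\psi$. We take $S=S_N$ with $N$ large enough for all the $\psi_a$.
\end{proof}

\begin{proof}[Proof of Claim \ref{field}]
We treat the pairs $(i,l)$ with $i<d$ one at a time. Suppose that the equations already treated define a finite separable field extension $L$ of $B\otimes K$. We will make $g(Z)-\beta_{il}$ irreducible over $L$ without changing those equations.

Choose $0\neq c\in R$ so that $B_c$ is regular and its integral closure in $L$ is \'etale over it. Choose an index $k\notin\{i,d\}$. By prime avoidance there is a $t\in\fm$ lying in no minimal prime of $(cx)$ and in no minimal prime of $(x_j\mid j\neq k)$. Let $v$ be a normalized discrete valuation of $L$ centered at a minimal prime of $tR$. Then $v(\beta_{il})\geq0$, and by the choice of $c$ there is a $b\in B$ with $v(b)=1$.

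Replace $x_k$ by $x_kt$. We still have a system of parameters, and the elements $u_1,\dots,u_r$ represent the same classes. For the new parameters, $\gamma=b/t^p$ lies in $B_{y_i}\cap B_{y_d}$. So we may replace $\beta_{il}$ by $\beta_{il}+\gamma$ and $\beta_{dl}$ by $\beta_{dl}-\gamma$. Now $v(\beta_{il})=1-pv(t)$ is negative and prime to $p$. The coefficients of $g$ have nonnegative value, so every root of $g(Z)-\beta_{il}$ has value $v(\beta_{il})/q$. This polynomial is therefore irreducible over $L$.
\end{proof}

\begin{remark}
If $d=2$ there are no monomials $\mu_j$, and $\Psi(z_2^j)$ is determined by the values of $\Psi$ on $A_1$. Example \ref{surface} shows that this leads to a real obstruction.
\end{remark}

For fixed submodules the obstruction disappears.

\begin{theorem}\label{two}
Let $R$ be as in Setup \ref{setup}. Suppose that $R$ is semilocal and Cohen--Macaulay, and that all of its maximal ideals have height two. Let $M\subseteq\omega$ be a fixed submodule such that $\omega/M$ has finite length. Then $M=\Tr(S)$ for a cover $S$ of $R$. If $R$ is normal, then $S$ can be chosen to be a domain.
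\end{theorem}
\begin{proof}
Let $J$ be the Jacobson radical of $R$, let $H=H^2_J(R)$, and let $N=M^\perp$. By Lemma \ref{duality}, $N$ has finite length and $F^{-1}(N)=N$. We must find $S$ such that the kernel of $H\to H^2_J(S)$ is $N$.

\emph{Step 1:} We find a connected finite \'etale $R$-algebra $R'$, an integer $e$, and classes $\eta_1,\dots,\eta_r\in N\otimes R'$ with
\begin{equation}\label{span}
F(\eta_i)=\eta_i,\qquad F^e(N)\subseteq\sum_iR'\eta_i.
\end{equation}
Let $N_0\subseteq N$ be the submodule of classes killed by a power of $F$. Since a power of $J$ kills $N$, we have $JN\subseteq N_0$. Thus $N/N_0$ is a direct sum of finite-dimensional vector spaces $V$ over the residue fields $k$ of $R$, each with a $p$-linear operator $F$. The spans $k\cdot F^n(V)$ decrease to a subspace $V^s$ that is spanned by $F(V^s)$. By Lang's theorem (see Proposition 4.1.1 in \cite{Katz}), $V^s$ acquires a basis of $F$-invariant vectors over a finite separable extension of $k$.

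Choose $R'$ so that its residue fields contain these extensions. To do so, lift a defining polynomial of each extension to a monic polynomial over $R$ that is separable modulo every maximal ideal. Then take a connected component of the tensor product of the resulting \'etale algebras. If $\eta\in N\otimes R'$ lifts an invariant vector of $(N/N_0)\otimes R'$, then $F^n(\eta)$ is an invariant lift of the same vector for $n$ large. These lifts satisfy (\ref{span}) for $e$ large. After discarding some of them, we may assume that they are linearly independent over $\F_p$.

\emph{Step 2:} We kill the $\eta_i$. Let $U=\Spec R'\setminus V(J)$, so that $H^0(U,\cO_U)=R'$ and $H^1(U,\cO_U)=H\otimes R'$. By the Artin--Schreier sequence, each $\eta_i$ comes from $H^1_{\text{\'et}}(U,\F_p)$. Together these classes define a torsor $\pi:Y\to U$ under $G=\F_p^r$. Put $C=H^0(Y,\cO_Y)$.

Since $U$ is quasi-affine, the locally free sheaf $\pi_*\cO_Y$ embeds in a free sheaf of finite rank, and it is the sheaf on $U$ associated with $C$. It follows that $C$ is a cover of $R$ with $C^G=R'$ and $H^2_J(C)=H^1(Y,\cO_Y)$. If $R$ is normal, then $R'$ is a normal domain and $Y$ is normal. Moreover $Y$ is then connected, because no nontrivial $\F_p$-linear combination of the $\eta_i$ is zero. So in this case $C$ is a domain.

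The Hochschild--Serre spectral sequence gives an exact sequence
\[0\to H^1(G,C)\to H^2_J(R')\to H^2_J(C)\]
of $R'$-modules, compatible with Frobenius. Up to sign, $\eta_i$ is the image of the $i$-th coordinate character $\chi_i:G\to\F_p\subseteq C$. In particular $\eta_i$ dies in $H^2_J(C)$. The module $H^1(G,C)$ is finitely generated and $J$-power torsion, so it has finite length.

\emph{Step 3:} We show that every $\zeta\in H^1(G,C)$ has a Frobenius iterate in $\sum_iR'\chi_i$. Let $\fn$ be the Jacobson radical of $C$. Fix a maximal ideal $\fm$ of $R'$, and let $A$ be the product of the residue fields of $C$ above $\fm$. The group $G$ permutes these fields transitively. As $G$ is abelian, they all have the same inertia group $G_0$. The normal basis theorem and Shapiro's lemma give $H^1(G/G_0,A)=0$. Hence restriction is an injection
\[H^1(G,A)\hookrightarrow\Hom(G_0,A^G).\]
If $a\in A^G$ is the image of $c\in C$, then $a^{p^r}$ is the image of $\prod_{\sigma\in G}\sigma(c)\in R'$. So the image of $F^r(\zeta)$ lies in $\Hom(G_0,R'/\fm)$, and this space is spanned by the restrictions of the $\chi_i$.

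By the Chinese remainder theorem there are $b_i\in R'$ such that $\zeta'=F^r(\zeta)-\sum b_i\chi_i$ maps to zero in $H^1(G,C/\fn)$. Thus $\zeta'$ is represented by a cocycle with values in $\fn$, and $F^n(\zeta')$ by a cocycle with values in $\fn^{p^n}$. Apply the Artin--Rees lemma to the module of cocycles inside the module of cochains. It shows that, for any given $m$, we have $F^n(\zeta')\in J^mH^1(G,C)$ once $n$ is large. Since $H^1(G,C)$ has finite length, $F^n(\zeta')=0$ for $n$ large, as desired.

\emph{Step 4:} Let $S=C^{1/p^e}$. This is a cover of $R$, and it is a domain if $C$ is. A class $\zeta\in H$ dies in $H^2_J(S)$ if and only if $F^e(\zeta)$ dies in $H^2_J(C)$. By (\ref{span}) this happens for all $\zeta\in N$. Conversely, if it happens, then Step 3 shows that some $F^n(\zeta)$ lies in $(N\otimes R')\cap H$, which equals $N$ by faithful flatness. Since $F^{-1}(N)=N$, we conclude that $\zeta\in N$.
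\end{proof}

\section{Fixed submodules as traces}

We can now assemble the local constructions.

\begin{theorem}\label{main}
Let $R$ be as in Setup \ref{setup} and let $M\subseteq\omega$ be a nonzero submodule.
\begin{enumerate}
\item Suppose that $M$ is fixed. Then $M=\Tr(S)$ for some finite extension $R\subseteq S$ if and only if $\omega:M=M:M$. In this case $S$ can be chosen to be a cover.
\item If $R$ is normal and $M$ is fixed, then $M=\Tr(S)$ for a finite extension domain $S$.
\item Suppose that $R$ satisfies $(S_2)$ and that $\omega/M$ is supported in codimension at least three. Then $M=\Tr(S)$ for some finite extension $R\subseteq S$ if and only if $M$ is compatible. In this case $S$ can be chosen to be a domain.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions in (1) and (3) are necessary by Proposition \ref{necessary}. We divide the construction of $S$ into four steps.

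\emph{Step 1:} We reduce all three cases to the following situation:
\begin{itemize}
\item $R$ satisfies $(S_2)$ and $M$ is compatible,
\item every associated prime of $\omega/M$ has height at least two, and
\item $M_Q$ is fixed for every associated prime $Q$ of $\omega/M$ of height two.
\end{itemize}
In this situation we will find a cover $S$ with $\Tr(S)=M$. It will be a domain if $R$ is normal, or if $\omega/M$ has no associated prime of height two.

In case (3) there is nothing to do. In case (2), let $Q$ be a prime of height one and let $t$ be a uniformizer of $R_Q$. Then $M_Q^\perp=t^{-n}R_Q/R_Q$ for some $n\geq0$. This is $F$-stable only if $n=0$, so $M_Q=\omega_Q$.

In case (1), put $R'=\omega:M=M:M$. This is a finite birational extension of $R$, and $M$ is an $R'$-module. Since $R$ is universally catenary, a prime of $R'$ has the same height as its contraction to $R$. The ring $R'=\Hom_R(M,\omega)$ satisfies $(S_2)$. Evaluation at $1$ identifies its canonical module $\omega'=\Hom_R(R',\omega)$ with the $\omega$-bidual of $M$ inside $\omega$. In particular $M\subseteq\omega'$, with equality in codimension one. Adjunction gives
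\[\Hom_{R'}(F_*R',\omega')=\Hom_R(F_*R',\omega)\cong F_*\omega',\]
and the resulting map $F_*\omega'\to\omega'$ is the restriction of $T$. So $M$ is a fixed submodule of $\omega'$. Finally, a cover $S$ of $R'$ is a cover of $R$, and $\Hom_{R'}(S,\omega')=\Hom_R(S,\omega)$. We may therefore replace $R$ by $R'$.

\emph{Step 2:} We set up an induction and treat the primes of height two. List the associated primes of $\omega/M$ as $Q_1,\dots,Q_n$, in order of nondecreasing height, and put
\[M_i=\omega\cap M_{Q_1}\cap\dots\cap M_{Q_i}.\]
Then $M_0=\omega$ and $M_n=M$. The associated primes of $\omega/M_i$ are among $Q_1,\dots,Q_i$, and those of $M_i/M$ are among $Q_{i+1},\dots,Q_n$.

Let $Q_1,\dots,Q_t$ be the primes of height two in the list. We first find a cover with trace $M_t$. If $t=0$ we take $R$ itself. Otherwise let $W=R\setminus(Q_1\cup\dots\cup Q_t)$. Theorem \ref{two} gives a cover $S'$ of $W^{-1}R$ with trace $W^{-1}M$, and $S'$ is a domain if $R$ is normal. Apply Lemma \ref{spread} with $B=R$, taking for the $\psi_a$ a set of generators of $M_t=\omega\cap W^{-1}M$. The resulting cover $S$ satisfies
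\[M_t\subseteq\Tr(S)\subseteq\omega\cap W^{-1}M=M_t.\]

Now let $i>t$, and suppose that $B$ is a cover with $\Tr(B)=M_{i-1}$. It remains to find a cover $S$ with $\Tr(S)=M_i$ that is a domain if $B$ is. Put $Q=Q_i$ and let $d\geq3$ be its height. For an $R$-module $P$ we abbreviate $H^d_{QR_Q}(P_Q)$ to $H^d(P)$.

\emph{Step 3:} We arrange the hypotheses of Theorem \ref{high}. Inside $H^d(R)$ consider
\[N=(M_Q)^\perp,\qquad N'=((M_{i-1})_Q)^\perp=\ker\big(H^d(R)\to H^d(B)\big).\]
Both are $F$-stable, and $N/N'$ has finite length because $(M_{i-1}/M)_Q$ does. Choose $\eta_1,\dots,\eta_r\in N$ that generate $N/N'$. The Frobenius iterates of $(\eta_1,\dots,\eta_r)$ span a finitely generated submodule of $(N/N')^r$. Hence there is a monic additive polynomial $g\in R_Q[Z]$, of degree $p^e>1$, with $g(\eta_l)\in N'$ for all $l$. Adding $aZ$, for a suitable $a$ that annihilates $N/N'$, we may assume that its linear coefficient is nonzero.

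Choose generators $m_1,\dots,m_s$ of $M_i$, and $\psi_a\in\omega_B$ with $\psi_a(1)=m_a$. Since $m_a\in M_Q$ and $N$ is $F$-stable,
\begin{equation}\label{orth}
m_a\cdot F^k(\eta_l)=0\quad\text{in }H^d(\omega)\quad\text{for all }a,k,l.
\end{equation}
We need the same vanishing for $\psi_a$ in $H^d(\omega_B)$, and we obtain it by shrinking $B$.

The prime $Q$ is contained in none of $Q_1,\dots,Q_{i-1}$. So there is a nonzero $f\in Q$ that is a nonzerodivisor on $\omega/M_{i-1}$. Consider the covers $B_\nu=R+f^\nu B$. The modules $\omega_{B_\nu}$ contain $\omega_B$ and increase with $\nu$, and their union is
\[\Omega=\{\psi\in(\omega_B)_f\mid\psi(1)\in\omega\}.\]
For $\psi\in\Omega$ we have $\psi(1)\in\omega\cap(M_{i-1})_f=M_{i-1}$. Thus $\Tr(B_\nu)=M_{i-1}$ for every $\nu$, and evaluation at $1$ is a surjection $\Omega\to M_{i-1}$. Its kernel is an $R_f$-module, and so has no local cohomology at $Q$. Also $(\omega/M_{i-1})_Q$ has dimension at most $d-2$. We obtain isomorphisms
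\[\varinjlim_\nu H^d(\omega_{B_\nu})=H^d(\Omega)\cong H^d(M_{i-1})\cong H^d(\omega).\]
By (\ref{orth}), the finitely many classes $\psi_a\cdot F^k(\eta_l)$ with $k<e$ vanish in $H^d(\omega_{B_\nu})$ for $\nu$ large. Replace $B$ by such a $B_\nu$. Its trace has not changed, so by Lemma \ref{duality} the kernel of $H^d(R)\to H^d(B)$ is still $N'$. Both hypotheses of Theorem \ref{high} now hold for the cover $B_Q$ of $R_Q$.

\emph{Step 4:} Theorem \ref{high}, followed by Lemma \ref{spread}, gives a cover $S\supseteq B$ of $R$ such that the $\eta_l$ die in $H^d(S)$ and the $\psi_a$ extend to elements of $\omega_S$. It is a domain if $B$ is. Since the $\psi_a$ extend, $M_i\subseteq\Tr(S)$. On the other hand, the kernel of $H^d(R)\to H^d(S)$ contains $N'$ and the $\eta_l$, so it contains $N$. Lemma \ref{duality} gives $\Tr(S)_Q\subseteq M_Q$, and therefore
\[\Tr(S)\subseteq\Tr(B)\cap M_Q=M_{i-1}\cap M_Q=M_i.\]
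This completes the induction.
\end{proof}

\section{Corollaries}

We return to the question of Polstra and Schwede. If $R$ is quasi-Gorenstein and local, we may take $\omega=R$ and $T=\Phi$, and then $\Tr(S)=\tau_{S/R}$.

\begin{corollary}\label{gor}
Let $I$ be a nonzero fixed ideal of an $F$-finite quasi-Gorenstein local domain $R$. Then $I=\tau_{S/R}$ for some finite extension $R\subseteq S$ if and only if $R:I=I:I$. If $R$ is normal, then $I=\tau_{S/R}$ for some finite extension domain $S$.
\end{corollary}
\begin{proof}
These are parts (1) and (2) of Theorem \ref{main}.
\end{proof}

\begin{example}\label{curve}
Let $k$ be algebraically closed of any characteristic $p>0$. Let $R$ be the local ring of an irreducible plane curve over $k$ at an ordinary quadruple point. Let $\overline R$ be its normalization and $J$ the Jacobson radical of $\overline R$, so that $\overline R/J=k^4$. Let $P\subseteq\overline R$ be the preimage of the hyperplane
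\[V=\{(a_1,a_2,a_3,a_4)\mid a_1+a_2=a_3+a_4\}.\]
Then $P$ is an $R$-module containing $R$. An element $a\in K$ lies in $P$ if and only if $a^p$ does, because $\overline R$ is normal and $V$ is defined over $\F_p$. We have $H^1_\fm(R)=K/R$, and $I^\perp=(R:I)/R$ for every ideal $I$. By Lemma \ref{duality} there is a nonzero fixed ideal $I$ with $R:I=P$.

Now $V$ contains $(1,0,1,0)$ and $(1,0,0,1)$ but not their product. So $P$ is not a ring, and $R:I\neq I:I$. Thus $I$ is a fixed ideal of a Gorenstein local domain that is not the trace ideal of any finite extension.
\end{example}

\begin{corollary}\label{rtwo}
Let $R$ be as in Setup \ref{setup}, normal, and regular in codimension two. Then the traces of finite extensions of $R$ are exactly the nonzero compatible submodules of $\omega$. Each of them is the trace of a finite extension domain.
\end{corollary}
\begin{proof}
Let $M\neq0$ be compatible and let $Q$ be a prime of height at most two. Since $R_Q$ is regular, its top local cohomology is generated by the Frobenius iterates of the socle. The proper $F$-stable submodule $M_Q^\perp$ is therefore zero, that is, $M_Q=\omega_Q$. Now apply part (3) of Theorem \ref{main} and Proposition \ref{necessary}.
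\end{proof}

\begin{example}\label{surface}
Normality alone is not enough in Corollary \ref{rtwo}. Let $k$ be perfect of characteristic $p\geq3$, and let $n\geq9$ be prime to $p$. Let $R$ be the local ring of $k[x,y,z]/(x^n+y^n+z^n)$ at the origin. The graded module $H=H^2_\fm(R)$ has a basis consisting of the classes $[z^c/x^ay^b]$ with $a,b\geq1$ and $0\leq c<n$, of degree $c-a-b$. Put
\[\eta=[z^4/xy],\qquad\zeta=[z^8/xy^2],\qquad N=R\eta+H_{\geq6}.\]
The module $N$ has finite length, and $F(N)\subseteq H_{\geq2p}\subseteq N$. So $N=I^\perp$ for an $\fm$-primary compatible ideal $I$. The degree five part of $N$ is spanned by $[z^7/xy]$, and hence $\zeta\notin N$.

Suppose that $\eta$ dies in a finite extension $S$. Replacing $S$ by its reflexive hull over $R$, which is again a ring, does not change $H^2_\fm(S)$. So we may assume that $x,y$ is a regular sequence on $S$. Then $z^4\in(x,y)S$. Squaring gives $z^8\in(x,y^2)S$, so $\zeta$ dies as well. By Lemma \ref{duality}, $I$ is not the trace ideal of any finite extension, even though $R:I=R=I:I$.
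\end{example}

Finally, we pass to $\Q$-Gorenstein rings. For an ideal $I$ and $e\geq0$, put
\[\mathcal C_e(I)=\sum_{\varphi\in\Hom_R(F^e_*R,R)}\varphi(F^e_*I).\]
We call $I$ fixed if $I=\sum_{e\geq1}\mathcal C_e(I)$. For quasi-Gorenstein local rings this agrees with the earlier definition.

\begin{corollary}\label{qgor}
Let $R$ be an $F$-finite normal local domain that is $\Q$-Gorenstein of index prime to $p$. Then every nonzero fixed ideal $I$ of $R$ equals $\tau_{S/R}$ for some finite extension domain $S$.
\end{corollary}
\begin{proof}
Let $R'$ be a canonical cover of $R$ (see \cite{TW}). It is a normal quasi-Gorenstein local domain, and the projection $\pi:R'\to R$ onto the summand of degree zero freely generates $\Hom_R(R',R)$ over $R'$. Let $\Phi$ generate $\Hom_{R'}(F_*R',R')$. Then $\pi\circ\Phi^e$ generates $\Hom_R(F^e_*R',R)$ over $F^e_*R'$. Every map $F^e_*R\to R$ extends to $F^e_*R'$, so
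\[\pi\big(\Phi^e(F^e_*(IR'))\big)=\mathcal C_e(I).\]
Put $I_n=\sum_{e\geq n}\Phi^e(F^e_*(IR'))$. These ideals decrease, and $I_{n+1}=\Phi(F_*I_n)$. The iterated images of a finite module under a $p^{-1}$-linear map stabilize (Lemma 13.1 in \cite{Gabber}; see also \cite{BB}). So $I_n$ is a fixed ideal $I'$ of $R'$ for $n$ large. Iterating the equality $I=\sum_{e\geq1}\mathcal C_e(I)$ shows that $\pi(I_n)=\sum_{e\geq n}\mathcal C_e(I)=I$ for all $n$. In particular $I'\neq0$.

By Corollary \ref{gor}, $I'=\tau_{S/R'}$ for a finite extension domain $S$ of $R'$. Since $\Hom_R(S,R)=\pi\circ\Hom_{R'}(S,R')$, we get $\tau_{S/R}=\pi(I')=I$.
\end{proof}

\end{document}
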